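\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\maxcode}{maxcode}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}

\title{Exact and polynomial bounds for list-decodable zero-rate codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary code whose radius for lists of fewer than $L$ words exceeds the zero-rate threshold by $\eps$ has bounded size. Alon, Bukh and Polyanskiy showed that the largest size is $\Theta(\eps^{-1})$ for even $L$ and $\Theta(\eps^{-3/2})$ for $L=3$. For odd $L\ge5$ their upper bound is of tower type.

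For even $L$ and small $\eps$ we find the largest size exactly, with the radius measured without rounding. This gives the formula $c_L\eps^{-1}+O(1)$ that they conjectured. For every odd $L\ge5$ we prove the upper bound $\eps^{-3-o(1)}$, and for $L=5$ and $L=7$ we construct codes of superlinear size. For large spherical codes we confirm their conjecture that the regular simplex is optimal.
\end{abstract}

\section{Introduction}

How many binary words can one choose if no $L$ of them may fit in a ball of a given relative radius? We study this question for radii just above the point where the answer stops growing with the block length. Binary codes occupy Sections~1--\ref{sec:lower}, and spherical codes are treated in Section~\ref{sec:sphere}.

We write words as vectors in $\{\pm1\}^n$ and extend the relative Hamming distance to $[-1,1]^n$ by the formula $\frac1{2n}\sum_j|x_j-y_j|$. For an $L$-tuple of words $x$, let $\rad(x)$ be the radius of the smallest ball that contains the tuple and has its center in $[-1,1]^n$. The \emph{$L$-radius} $\rho_L(C)$ of a code $C$ is the minimum of $\rad(x)$ over $L$-tuples of distinct codewords. For $L=2k$ or $L=2k+1$ put
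\[
 \mu=4^{-k}\binom{2k}{k},\qquad \tau_L=\frac{1-\mu}2,\qquad
 \maxcode_L(\eps)=\max\{|C|:\rho_L(C)\ge\tau_L+\eps\},
\]
where the block length is unrestricted. Blinovsky~\cite{Bl86} proved that $\tau_L$ is the threshold between exponentially large codes and codes of bounded size.

The case $L=2$ goes back to Plotkin~\cite{Pl} and Levenshtein~\cite{Le}. For general $L$, Alon, Bukh and Polyanskiy~\cite{ABP} constructed codes of size $c_L\eps^{-1}+O(1)$, where $c_L=k\mu/2$. Their main theorem is the upper bound $O(\eps^{-1})$ for even $L$, with a constant that comes from Ramsey's theorem, and they conjectured that $c_L\eps^{-1}+O(1)$ is the truth in that case. They also proved $\maxcode_3(\eps)=\Theta(\eps^{-3/2})$, which refuted a linear bound claimed by Blinovsky for all $L$. For odd $L\ge5$ they obtained a tower of exponentials of height $L$.

Resch, Yuan and Zhang~\cite{RYZ} later established the order $\Theta(\eps^{-1})$ over every alphabet with at least three letters. They left the leading constant open, and their result excludes binary codes with odd $L$. We know of no further progress on either problem.

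\paragraph{Rounding} The quantity $\rho_L$ is the one analyzed in~\cite{ABP}, although $\maxcode_L$ is defined there using centers in $\{\pm1\}^n$. The two radii differ by at most $L/2n$ \cite[Proposition~4]{ABP}, and the two versions of $\maxcode_L$ differ by at most a factor depending on $L$ \cite[Section~6]{ABP}. So Theorems~\ref{thm:odd} and~\ref{thm:lower} hold for both versions, and so does the formula $c_L\eps^{-1}+O(1)$ when restricted to lengths $n\ge\eps^{-2}$. Some convention of this kind is needed already for Plotkin's constant $c_2=1/4$. Indeed, the once punctured simplex code has $M$ words, length $M-2$ and distance $M/2-1$, so integer centers give it radius $\frac14+\frac1{2(M-2)}$.

\subsection{Our results (binary alphabet)}

For even $L$ we show that the construction of~\cite{ABP} is exactly optimal once it is large.

\begin{theorem}\label{thm:even}
Let $L=2k\ge2$, let $M\ge M_0(L)$, and put $M'=2\lceil M/2\rceil$. The largest $L$-radius of a binary code of size $M$ is $\frac12(1-\mu(M))$, where
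\[
 \mu(M)=\mu\prod_{j=1}^k\frac{M'-2j}{M'-2j+1}.
\]
Hence, for small $\eps$, $\maxcode_L(\eps)$ is the largest $M$ with $\mu(M)\le\mu-2\eps$. In particular,
\[
 \maxcode_L(\eps)=c_L\eps^{-1}+O(1).
\]
\end{theorem}

For odd $L$ we replace the tower by a power whose exponent does not depend on $L$.

\begin{theorem}\label{thm:odd}
Let $L\ge5$ be odd. Then $\maxcode_L(\eps)=O_{L,p}(\eps^{-p})$ for every $p>3$.
\end{theorem}

We do not determine the true exponent for odd $L\ge5$. It is not always $1$, however.

\begin{theorem}\label{thm:lower}
We have $\maxcode_5(\eps)=\Omega(\eps^{-7/6})$ and $\maxcode_7(\eps)=\Omega(\eps^{-11/10})$.
\end{theorem}

\section{Overview of the proofs}

The radius of a tuple depends only on its even moments, that is, on the averages of products of an even number of its words. We take three ideas from~\cite{ABP}: the dual description of the radius by weighted mean radii, the reduction to finitely many weights, and the fact that only boundedly many codewords correlate with any given vector. Section~\ref{sec:moments} puts them in the form we need.

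For even $L$, the radius equals the unweighted mean radius on all but an $O(1/M)$ fraction of the tuples. Discarding the exceptional tuples, as in~\cite{ABP}, costs as much as the main term. We show that nearly all exceptional tuples have exactly one large moment, and that such tuples have a large \emph{mean} radius. They therefore help the averaging argument.

For odd $L$, a tuple with small moments has radius at most $\tau_L$ whenever a certain vector $D\in\R^L$, linear in the moments, lies in a cone $\cK$. Positive correlations between pairs of words push $D$ into $\cK$, and the other moments act as noise. We use three patterns of positively correlated pairs.
\begin{enumerate}
\item Two disjoint pairs show that unusually large correlations are rare.
\item A triangle shows that passing to a large subcode cannot raise the typical correlation by an unbounded factor. This lets us find a subcode whose dense subsets all look alike.
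\item In that subcode, the nonnegativity of the third moment of a Gram matrix gives many pairs whose correlation is nearly one standard deviation above the mean. This is the source of the exponent $3$. A copy of $K_{2,L-2}$ made of such pairs outweighs the noise.
\end{enumerate}

The codes of Theorem~\ref{thm:lower} are unions of many simplices. A parity identity for divided differences takes care of the tuples that meet $L$ different simplices.

\section{Moments and radii}\label{sec:moments}

\paragraph{Definitions} Operations on vectors in $\R^n$ are coordinatewise. We write $\ip f$ for the average of the coordinates of $f$, and put $\ip{f,g}=\ip{fg}$ and $\|f\|^2=\ip{f,f}$. For $v\in\R^L$, we write $|v|$ for the usual Euclidean norm and $\Sigma(v)$ for the sum of the coordinates. The mean of a set of words $U$ is $\bar U$, and $\beta(U)=\|\bar U\|^2$. Constants may depend on $L$, and $c,c'$ denote positive constants.

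An \emph{even set} is a nonempty set of even size. The \emph{moments} of $x=(x_1,\dots,x_L)$ are the numbers $m_T=\ip{x_T}$, where $x_T=\prod_{i\in T}x_i$ and $T\subset[L]$ is even. We have $\rad(x)=\frac12(1-\gamma(x))$, where by the minimax theorem
\begin{equation}\label{eq:dual}
 \gamma(x)=\max_{y\in[-1,1]^n}\min_i\ip{x_i,y}=\min_\omega\Bigl\langle\Bigl|\sum_i\omega_ix_i\Bigr|\Bigr\rangle .
\end{equation}
Here $\omega$ ranges over probability vectors. Let $A(x)\ge\gamma(x)$ be the value at the uniform $\omega$. A code is \emph{admissible} if $\gamma(x)<\mu$ for all $L$-tuples of distinct codewords.

The right side of~\eqref{eq:dual} makes sense for any distribution of columns $\xi\in\{\pm1\}^L$. The function $|\sum\omega_i\xi_i|$ is even and bounded by $1$. Its Fourier expansion therefore shows that its mean changes by at most $\sum_T|m_T-m_T'|$ when the moments change from $m$ to $m'$. The same bound holds for $\gamma$ and $A$.

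\paragraph{The majority center} Let $S=\xi_1+\dots+\xi_L$ and $\sgn0=0$. Then $\sgn S=\sum_{|T|\text{ odd}}\alpha_{|T|}\xi_T$, where, for uniform signs,
\begin{equation}\label{eq:alpha}
 \alpha_{2r+1}=\E\bigl[\xi_1\cdots\xi_{2r}\,1_{\xi_1+\dots+\xi_{2k}=0}\bigr]=(-1)^r\mu\binom kr\Big/\binom{2k}{2r}.
\end{equation}
For $L=2k+1$ this is \cite[Theorem~5.19]{OD}, and the case $L=2k$ follows by averaging over one variable. In particular,
\begin{equation}\label{eq:rec}
 (2k-2r+1)\alpha_{2r+1}=-(2r-1)\alpha_{2r-1}\qquad(1\le r\le k).
\end{equation}
For an even set $T$, let $v_T\in\R^L$ equal $\alpha_{|T|-1}$ on $T$ and $\alpha_{|T|+1}$ off $T$. Define
\[
 G(\xi)=(\sgn S)\,\xi=\mu\one+\sum_T\xi_Tv_T,\qquad D(x)=\sum_Tm_Tv_T .
\]
The correlation of $x_i$ with the majority center is $\mu+D_i$, and $A=\mu+\Sigma(D)/L$. For uniform signs it follows that $\gamma=A=\mu$. For even $L$, \eqref{eq:rec} gives
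\begin{equation}\label{eq:A}
 A=\mu+\sum_T\frac{\alpha_{|T|-1}}{L-|T|+1}\,m_T .
\end{equation}

Let $\psi(u)=\E|S|/L$ for independent signs of mean $u\in[-1,1]$. Then
\begin{equation}\label{eq:psi}
 \sum_Tu^{|T|}v_T=(\psi(u)-\mu)\one,\qquad \psi(u)\ge\mu+cu^2 .
\end{equation}
The identity holds by symmetry. For the inequality, note that $\psi$ is even and that $\psi''(u)=\frac{L-1}4\E(|S'+2|+|S'-2|-2|S'|)$, where $S'=\xi_3+\dots+\xi_L$. This is nonnegative, and it is positive at $u=0$.

Consider the convex cone $\cK=\{v\in\R^L:\Sigma(v)\ge\max_i|v_i|\}$.

\begin{lemma}\label{lem:local}
There is $\delta_*\in(0,1)$ such that the following holds whenever all $|m_T|\le\delta_*$. If $L$ is even, then $\gamma(x)=A(x)$. If $L$ is odd and $D(x)\in\cK$, then $\gamma(x)\ge\mu$.
\end{lemma}

\begin{proof}
The hyperplanes $\sum\pm\omega_i=0$ cut the simplex into polytopes, and the function minimized in~\eqref{eq:dual} is linear on each. So the minimum is attained at one of finitely many vertices. For uniform signs, $\E|\sum\omega_i\xi_i|\ge\E[(\sgn S)\sum\omega_i\xi_i]=\mu$, with equality only if
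\begin{equation}\label{eq:tight}
 \Bigl|\sum\omega_i\xi_i\Bigr|=(\sgn S)\sum\omega_i\xi_i\qquad\text{for all }\xi.
\end{equation}
Hence, for small $\delta_*$, a minimizing vertex satisfies~\eqref{eq:tight}, and $\gamma(x)=\mu+\sum\omega_iD_i$.

For even $L$, condition~\eqref{eq:tight} at the points with $S=0$ forces $\omega$ to be uniform. For odd $L$, assume $\omega_1\ge\dots\ge\omega_L$. Then \eqref{eq:tight} gives $\sum_{i\le k}\omega_i\le\sum_{i>k}\omega_i$, which is the same as $\sum_i|\omega_i-\omega_{k+1}|\le\omega_{k+1}$. Thus $\sum\omega_iD_i\ge\omega_{k+1}(\Sigma(D)-\max|D_i|)\ge0$.
\end{proof}

\paragraph{Biased subcodes} The next statement is a form of \cite[Lemma~13]{ABP}. We give a different proof, which applies to both parities.

\begin{lemma}\label{lem:degree}
For every $\delta>0$ there is $B$ such that, if $C$ is admissible and $\|f\|\le1$, then at most $B$ words $a\in C$ satisfy $|\ip{f,a}|\ge\delta$.
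\end{lemma}

\begin{proof}
Suppose that $\ip{f,a}\ge\delta$ on a very large set $N\subset C$. Every nonempty subset of $N$ has $\beta\ge\delta^2$. Fix a small $\eta>0$. If some $h\in[-1,1]^n$ has $\E_{a\in N}|\ip{h,a-\bar N}|>\eta$, split $N$ in two according to whether $\ip{h,a-\bar N}>0$. Both parts have density at least $\eta/4$. The weighted average of their values of $\beta$ exceeds $\beta(N)+\eta^2$. Replace $N$ by the part with larger $\beta$ and repeat. The process stops within $\eta^{-2}$ steps, so the final set $N$ is still large.

Draw $x_1,\dots,x_L$ independently from $N$. Replacing the words by $\bar N$ one at a time gives $\E|m_T-\ip{\bar N^{|T|}}|\le L\eta$. So some tuple of distinct words has $m_T=\ip{\bar N^{|T|}}+O(\eta)$ for all $T$. By~\eqref{eq:psi}, every $D_i$ is at least $c\delta^2-O(\eta)>0$. Then $\gamma(x)>\mu$, a contradiction. The same argument applies to $-f$.
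\end{proof}

\section{Proof of Theorem~\ref{thm:even}}

In this section $L=2k$. We begin with the tuples that have a single large moment.

\begin{lemma}\label{lem:single}
For every $\delta>0$ there is $\eta=\eta(\delta)>0$ with the following property. If $\gamma(x)<\mu$, if $|m_T|\ge\delta$ for one even set $T$, and if all other moments are at most $\eta$ in absolute value, then $A(x)\le\mu-\eta$.
\end{lemma}

\begin{proof}
Let $|T|=2r$ and $m=m_T$, and let $P$ be the distribution with density $1+m\xi_T$ relative to the uniform one. The values of $\gamma$ and $A$ at $x$ are within $2^L\eta$ of their values at $P$. By~\eqref{eq:A}, $A(P)-\mu=m\alpha_{2r-1}/(L-2r+1)$, which is at least $c\delta$ in absolute value. If it is negative, we are done. Otherwise $(-1)^{r-1}m>0$. We show that then $\gamma(P)=A(P)$, which contradicts $\gamma(x)<\mu$ for small $\eta$.

It suffices to find $y(\xi)\in[-1,1]$ with $\E_P[\xi_iy]=A(P)$ for all $i$. If $T=[L]$, then $y=\sgn S$ works by symmetry. For $1\le r<k$, put $S_0=\sum_{i\notin T}\xi_i$ and
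\[
 y_\lambda=\sgn S+\lambda\,1_{S=0}\sgn S_0\qquad(0\le\lambda\le1).
\]
The numbers $\E_P[\xi_iy_\lambda]$ have average $A(P)$, and they are constant on $T$ and on its complement. So we only need a $\lambda$ with $\E_P[S_0y_\lambda]=(L-2r)A(P)$.

Write $\alpha=|\alpha_{2r+1}|$. By~\eqref{eq:rec}, $A(P)=\mu+|m|\alpha/(2r-1)$ and $\alpha\le\mu/(L-1)$. For $i\notin T$ we have $\E_P[\xi_iy_0]=\mu-|m|\alpha$. So at $\lambda=0$ we fall short of the target by
\[
 (L-2r)\frac{2r}{2r-1}|m|\alpha\le2|m|\mu\,\frac{L-2}{L-1}.
\]
If $S=0$ and $\xi_T=(-1)^{r-1}$, then $|S_0|\ge2$. By~\eqref{eq:alpha}, this event has $P$-probability $(1+|m|)(\mu-\alpha)/2$. Hence raising $\lambda$ to $1$ gains at least
\[
 (1+|m|)(\mu-\alpha)\ge2|m|\mu\,\frac{L-2}{L-1},
\]
and some $\lambda\in[0,1]$ meets the target.
\end{proof}

\begin{lemma}\label{lem:average}
In a code of size $M\ge L$, the average of $A$ over the $L$-subsets is at least $\mu(M)$. For $M\ge4$, some code of size $M$ has $A=\mu(M)$ on every $L$-subset.
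\end{lemma}

\begin{proof}
This is Plotkin's double counting. Let $h(j)$ be the mean of $|S|/L$ when $L$ entries are drawn without replacement from a column with $j$ plus signs. Changing two fixed minus signs to plus signs shows that the second difference of $h$ is an average of zeros and of terms $(|S+4|-2|S+2|+|S|)/L\ge0$. As $h(j)=h(M-j)$, the minimum of $h$ is at $\lfloor M/2\rfloor$.

Let $M=2m$. Put $b_j=\binom mj\binom m{2k-j}$ and $t_j=j(m-2k+j)b_j$. Then $t_j-t_{j+1}=2m(j-k)b_j$, and so
\[
 h(m)=\frac{2\sum_{j\ge k}(j-k)b_j}{k\binom{2m}{2k}}=\Bigl(1-\frac km\Bigr)\binom mk^2\Big/\binom{2m}{2k}=\mu(M).
\]
The code of~\cite{ABP}, whose columns are all the balanced vectors of length $2m$, has this value on every $L$-subset. After one word is deleted, every column has $m-1$ or $m$ plus signs. So the minimum of $h$ is the same for $M=2m-1$, and it is attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
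Since $\gamma\le A$, Lemma~\ref{lem:average} gives a code of at least the stated radius. Suppose that $|C|=M$ and that $\gamma(X)<\mu(M)$ for every $L$-subset $X\subset C$. Then $C$ is admissible.

Put $\delta_L=\delta_*$ and $\delta_{j-2}=\min(\delta_j,\eta(\delta_j))$ for $j=L,L-2,\dots,2$. Call an even set $Y\subset C$ of size at most $L$ \emph{heavy} if $|m_Y|>\delta_{|Y|}$. If $X$ has no heavy subset, then $A(X)=\gamma(X)<\mu(M)$ by Lemma~\ref{lem:local}.

Let $N$ be the number of pairs $(Y,X)$ in which $|X|=L$ and $Y\subset X$ is an inclusion-minimal heavy set. Call such a pair \emph{clean} if $|m_T|\le\delta_0$ for all even $T\subset X$ with $T\not\subset Y$. Fix $Y$ and complete it to $X$ at random. Each such $T$ contains a random word. Conditioning on the other words and applying Lemma~\ref{lem:degree}, we see that the pair is clean with probability $1-O(1/M)$.

In a clean pair, every moment other than $m_Y$ is at most $\delta_{|Y|-2}$ in absolute value, and $Y$ is the only heavy subset of $X$. Lemma~\ref{lem:single} gives $A(X)\le\mu-\delta_0\le\mu(M)-\delta_0/2$ for large $M$. So the sets $X$ that have a heavy subset contribute at most
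\[
 -\tfrac12\delta_0\bigl(1-O(1/M)\bigr)N+O(N/M)
\]
to $\sum_X(A(X)-\mu(M))$. This is negative when $N>0$ and $M$ is large. All remaining terms are negative too, which contradicts Lemma~\ref{lem:average}.

The formula for $\maxcode_L(\eps)$ follows from $\mu(M)=\mu-k\mu/M+O(M^{-2})$.
\end{proof}

\section{Finding a flat subcode}\label{sec:flat}

In this section and the next, $L\ge5$ is odd and $3<q<p<4$ are fixed. We work with sequences of admissible codes and suppress the index. Asymptotic notation refers to the sequence, constants may depend on it, and we pass to subsequences freely.

The vector $v_{ij}=v_{\{i,j\}}$ equals $\mu$ at $i$ and $j$, and $-\mu/(L-2)$ elsewhere. Hence $v_{ij}\in\cK$, and the vectors
\[
 \one,\qquad v_{12}+v_{34},\qquad v_{12}+v_{13}+v_{23}
\]
lie in the interior of $\cK$. A tuple with all $|m_T|\le\delta_*$ consists of distinct words. By Lemma~\ref{lem:local}, we reach a contradiction whenever we find such a tuple with $D\in\cK$.

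For a set of words $U$, let $s(U)^2=\E_{a,b\in U}\ip{a,b}^2$, where $a$ and $b$ are independent. Note that $\beta(U)=\E\ip{a,b}\le s(U)$. Also, $s(U)$ is the normalized Euclidean norm of the matrix $K_U=\E_{a\in U}\,a\otimes a$. For $h\in[-1,1]^n$, Cauchy--Schwarz gives
\begin{equation}\label{eq:noise}
 \E_{a\in U,\,b\in V}\ip{h,ab}^2=\E_{j,j'}\,h_jh_{j'}K_U(j,j')K_V(j,j')\le s(U)s(V).
\end{equation}
We shall also use the following consequence of H\"older's inequality:
\begin{equation}\label{eq:pz}
 \E X\ge0,\quad \E X^2\ge c,\quad \E|X|^3=O(1)\qquad\Longrightarrow\qquad\Pr[X\ge c']\ge c'.
\end{equation}
Indeed, $\E X_+\ge\frac12\E|X|\ge\frac12(\E X^2)^2/\E|X|^3$, and $\E X_+^2$ is bounded.

Call $U$ \emph{large} if $|U|s(U)^p\to\infty$. Call it \emph{tame} if in addition $\max_{V\subset U}|V|s(V)^p=O(|U|s(U)^p)$. A subset of density $\rho$ in a tame code $U$ has $s(V)=O(\rho^{-1/p}s(U))$. As in Konyagin's argument~\cite{Ko}, which is used in~\cite{ABP} for $L=3$, we examine neighborhoods in a graph of correlated pairs.

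\begin{lemma}\label{lem:tails}
Let $U$ be tame, let $s=s(U)$, and let $g=\ip{a,b}$ for independent $a,b\in U$. Then $\E g_+^q=O(s^q)$ and $\E|g|^3=O(s^3)$. Moreover, $\E\ip{h,a}^4=O(s^2\|h\|^4)$ uniformly in $h$.
\end{lemma}

\begin{proof}
Let $0<t\le\delta_*$, and join $a$ to $b$ if $t\le\ip{a,b}\le\delta_*$. Suppose that this graph has $\rho|U|^2/2>0$ edges, and take a subgraph of minimum degree at least $\rho|U|/2$. Let $(x_1,x_2)$ and $(x_3,x_4)$ be uniform directed edges of the subgraph, and let $x_5,\dots,x_L$ be uniform in $U$. These $L-2$ blocks are chosen independently.

Every even set $T$ other than $\{1,2\}$ and $\{3,4\}$ has two elements in different blocks. Given the other words, these two words are independent, and each is uniform on a set of density at least $\rho/2$. So $\E m_T^2=O(\rho^{-2/p}s^2)$ by~\eqref{eq:noise}. If $\rho$ exceeds a large multiple of $(s/t)^p$, then for some outcome all these $|m_T|$ are at most a small multiple of $t$. As $m_{12},m_{34}\ge t$, this puts $D$ in $\cK$, a contradiction. Hence $\rho=O((s/t)^p)$.

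By Lemma~\ref{lem:degree}, $\Pr[g>\delta_*]=O(1/|U|)=o(s^p)$. Thus $\Pr[g\ge t]=O((s/t)^p)$ for all $0<t\le1$, and integration gives $\E g_+^q=O(s^q)$. Since $\E g^3=\|\E\,a^{\otimes3}\|^2\ge0$, we have $\E|g|^3\le2\E g_+^3=O(s^3)$.

Finally, let $\|h\|=1$. If the set $V=\{a:\ip{h,a}\ge\lambda\sqrt s\}$ is nonempty, then $s(V)\ge\beta(V)\ge\lambda^2s$. So its density is $O(\lambda^{-2p})$. The same holds for $-h$, and the last claim follows.
\end{proof}

\begin{lemma}\label{lem:blowup}
If $V\subset U$ and both are large, then $s(V)=O(s(U))$. In particular, every large code is tame.
\end{lemma}

\begin{proof}
Suppose that $s(V)/s(U)\to\infty$. Replace $V$ by the subset of it that maximizes $|V|s(V)^p$. This does not decrease $s(V)$, and it makes $V$ tame. Write $s=s(V)$ and $r(a)=\E_{b\in V}\ip{a,b}^2$. We have $\E r=s^2$, and $\E r^{3/2}=O(s^3)$ by Lemma~\ref{lem:tails}. So $V_0=\{a\in V:r(a)\ge s^2/2\}$ has density at least $c$ in $V$.

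Every nonempty $N\subset V_0$ has $s(N)\ge s/2$, because $s(N)s\ge\E_{a\in N}r(a)$ by~\eqref{eq:noise}. If the density of $N$ is bounded below, then also $\E_{a,b\in N}|\ip{a,b}|^3=O(s^3)$. By~\eqref{eq:pz}, a positive fraction of the pairs in $N$ then have correlation $\Omega(s)$. Apply this first to $V_0$, and then to the dense neighborhoods of the resulting graph. We find that a positive fraction of the triples in $V$ have all three correlations at least $c's$.

Draw $x_1,x_2,x_3$ from $V$ and $x_4,\dots,x_L$ from $U$, independently. By Lemma~\ref{lem:degree}, all $|m_T|\le\delta_*$ with probability $1-o(1)$. Every even $T\not\subset\{1,2,3\}$ has $\E m_T^2\le s(U)s=o(s^2)$ by~\eqref{eq:noise}. So with positive probability $D\in\cK+c's(v_{12}+v_{13}+v_{23})+o(s)\subset\cK$, a contradiction.

For the last assertion, apply the first to the subset of $U$ that maximizes $|V|s(V)^p$.
\end{proof}

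The next proof is an energy increment argument of the kind used for Szemer\'edi's regularity lemma~\cite{Sz}.

\begin{lemma}\label{lem:flat}
Every large code $C$ has a large subcode $U$ with the following property, where $s=s(U)$. If $N\subset U$ has density bounded below, then
\[
 \|\bar N-\bar U\|^2=o(s),\qquad s(N)=s+o(s),\qquad \max_{\|h\|=1}\E_{a\in N}\ip{h,a-\bar N}^2=o(s).
\]
\end{lemma}

\begin{proof}
Put $s_0=s(C)$ and $R=|C|s_0^p$. Among the subsets of density at least $R^{-1/2}$, the one with the greatest value of $s$ is large. By Lemma~\ref{lem:blowup}, all these subsets have $s(V)=O(s_0)$. Let
\[
 \phi(V)=\bigl(\bar V/\sqrt{s_0},\,K_V/s_0\bigr),\qquad Q(V)=\|\phi(V)\|^2=\beta(V)/s_0+s(V)^2/s_0^2 .
\]
Choose integers $J\to\infty$ and reals $\theta\to0$ with $\theta^J=R^{-1/2}$. For $0\le j\le J$, let $Q_j$ be the maximum of $Q$ over subsets of density at least $\theta^j$. These numbers are nondecreasing and bounded, so $Q_{j+1}\le Q_j+o(1)$ for some $j<J$. Let $U$ attain $Q_j$. From $Q(U)\ge1$ we get $s\ge s_0/2$. Hence $s=\Theta(s_0)$, and $U$ is large and therefore tame.

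Let $N$ have density $\rho\ge c$ in $U$. Then
\[
 \rho\|\phi(N)-\phi(U)\|^2\le\rho Q(N)+(1-\rho)Q(U\setminus N)-Q(U)\le o(1).
\]
The last step follows from the choice of $j$ when $1-\rho\ge\theta$. When $1-\rho<\theta$, we also use tameness, which bounds the middle term by $O(\theta^{1-2/p})$. This proves the first two claims.

It suffices to prove the third claim for $N=U$. If it fails, then for some unit $h$ the variable $X=\ip{h,a-\bar U}/\sqrt s$ satisfies the hypotheses of~\eqref{eq:pz}, by Lemma~\ref{lem:tails}. The set $\{X\ge c'\}$ then violates the first claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:odd}}

We first compare the effect of a copy of $K_{2,L-2}$ with the noise. Let $W=\sum_{i\le2<j}v_{ij}$. For each $I\subset\{3,\dots,L\}$ with $|I|\ge2$ there are exactly two even sets $T,T'$ that meet $\{3,\dots,L\}$ in $I$. Let
\[
 \Gamma=\sum_{|I|\ge2}\max_\pm|v_T\pm v_{T'}|^2 .
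\]

\begin{lemma}\label{lem:numeric}
For every odd $L\ge5$ we have $|W|^2+\Gamma<\Sigma(W)^2$.
\end{lemma}

\begin{proof}
The first two coordinates of $W$ equal $(L-3)\mu$, and the others equal $2\mu/(L-2)$. So $\Sigma(W)=2(L-2)\mu$, and
\[
 \Sigma(W)^2-|W|^2=\mu^2\Bigl(2L^2-4L-2-\frac4{L-2}\Bigr).
\]
The vectors $v_T\pm v_{T'}$ are the Fourier coefficients of $G(1,\pm1,\xi_3,\dots,\xi_L)$, so we can bound $\Gamma$ by Parseval's identity. As before, $S'=\xi_3+\dots+\xi_L$.

Let $|I|=j$ be even. By~\eqref{eq:rec},
\[
 v_I\cdot v_{I\cup\{1,2\}}=j\alpha_{j-1}\alpha_{j+1}-(j-1)\alpha_{j+1}^2<0,
\]
so the maximum is attained at the minus sign. The even part of $G(1,-1,\cdot)$ is $(\sgn S')(0,0,\xi_3,\dots,\xi_L)$, which has mean square $L-2$. Its constant term is $\mu\one-v_{12}$. So the even sets $I$ contribute $L-2-\mu^2(L-1)^2/(L-2)$.

For odd $|I|$ we bound the maximum by the sum over both signs. The odd part of $G(1,-1,\cdot)$ has mean square $2$. The even part of $\sgn(2+S')$ is $1_{|S'|=1}$, and $\Pr[|S'|=1]=2\mu$. So the odd part of $G(1,1,\cdot)$ has mean square $2(1-2\mu)+2\mu(L-2)$. From the total we subtract the terms with $|I|=1$, which sum to $4(L-2)|v_{13}|^2=4(2L-3)\mu^2$.

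It remains to check that
\[
 \mu^2\Bigl(2L^2+5L-14-\frac3{L-2}\Bigr)>L+2+2(L-4)\mu .
\]
For small $L$ the two sides, rounded to two decimals, are
\[
\begin{array}{c|ccccc}
L&5&7&9&11&13\\\hline
\text{left}&8.44&11.56&14.40&17.12&19.78\\
\text{right}&7.75&10.88&13.73&16.45&19.06
\end{array}
\]
For $L\ge15$, use $2(L-4)\mu\le0.4(L-4)^2\mu^2+2.5$. It is then enough that $\mu^2(1.6L^2+8.2L-21.4)>L+4.5$, which follows from Wallis's inequality $L\mu^2>2/\pi>0.636$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
We may assume $p<4$. If the theorem fails, there is a sequence of codes with $\rho_L(C)\ge\tau_L+\eps$ and $|C|\eps^p\to\infty$. Every tuple of distinct codewords has $2\eps\le\mu-\gamma\le\sum_T|m_T|$. Averaging and using~\eqref{eq:noise}, we get $s(C)\ge c\eps$, so $C$ is large. Take $U$ from Lemma~\ref{lem:flat}, and put
\[
 s=s(U),\qquad\beta=\beta(U),\qquad\sigma^2=s^2-\beta^2,\qquad b_0=\ip{\psi(\bar U)}-\mu\ge c\beta .
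\]

\emph{Step 1: centering.} Let $N\subset U$ have density bounded below. Draw $x_i$, $i\in I$, independently from $N$, where $|I|\ge2$, and put $u_i=x_i-\bar N$. We claim that for $h\in[-1,1]^n$,
\begin{equation}\label{eq:center}
 \ip{h,x_I}=\ip{h,\bar U^{|I|}}+\ip{h,u_I}+o(s),\qquad \E\ip{h,u_I}^2\le\sigma^2+o(s^2),
\end{equation}
where the first error is measured in $L^2$.

To see this, expand $\prod(\bar N+u_i)$. A mixed term has the form $\ip{f,u_i}$, where $f$ is independent of $u_i$ and $\|f\|^2=O(\beta(N))=O(s)$. Its mean square is $o(s^2)$ by Lemma~\ref{lem:flat}. Replacing $\bar N^{|I|}$ by $\bar U^{|I|}$ costs at most $L\|\bar N-\bar U\|(\|\bar N\|+\|\bar U\|)=o(s)$. For the second claim, let $H$ be the covariance matrix of $N$. Its entries lie in $[-1,1]$, and so
\[
 \E\ip{h,u_I}^2=\E_{j,j'}h_jh_{j'}H(j,j')^{|I|}\le\E_{j,j'}H(j,j')^2=\E_{a,b\in N}\ip{a-\bar N,b-\bar N}^2\le s(N)^2-\beta(N)^2 .
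\]
The last step holds because the four terms in the expansion of $\ip{a,b}$ about $\bar N$ are orthogonal. Lemma~\ref{lem:flat} now gives~\eqref{eq:center}.

Suppose that $\sigma=o(s)$, so that $\beta\sim s$. By~\eqref{eq:center}, \eqref{eq:psi} and Lemma~\ref{lem:degree}, a random tuple from $U$ has $D=b_0\one+o(s)\in\cK$ and all $|m_T|\le\delta_*$, with probability $1-o(1)$. This is a contradiction, so we may assume $\sigma\ge cs$.

\medskip
\emph{Step 2: many correlated pairs.} Fix a small $\eta>0$ depending only on $L$. For independent $a,b\in U$, put $g=\ip{a,b}$ and $X=\ip{a-\bar U,b-\bar U}/\sigma$. The difference
\[
 g-\beta-\sigma X=\ip{a-\bar U,\bar U}+\ip{b-\bar U,\bar U}
\]
is $o(s)$ in $L^2$ by Lemma~\ref{lem:flat}, and $O(s)$ in $L^4$ by Lemma~\ref{lem:tails}. Hence $\E X^2=1+o(1)$ and $\E X_+^q=O(1)$. Also $\E X=0$, and $\E X^3\ge0$ because $X$ is a Gram kernel. With $\kappa=1-\eta/2$ we obtain
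\[
 4\,\E[X^3\,1_{X>\kappa}]\ge\E[(X-\kappa)(X+\kappa)^2]\ge\kappa-\kappa^3-o(1).
\]
By H\"older's inequality, $\Pr[X>\kappa]$ is bounded below. Hence so is the density of the graph that joins $a$ to $b$ when $\ip{a,b}\ge\beta+(1-\eta)\sigma$. We allow loops in this graph.

\medskip
\emph{Step 3: the first two words.} Let $d(a,b)$ be the density of the common neighborhood of $a$ and $b$. By convexity, $\E d\ge c$. Both $d$ and $X$ are positive semidefinite kernels, so $\E[dX]\ge0$. It follows that $\E[d\cdot(g-\beta+\eta\sigma)]\ge c's$. By Cauchy--Schwarz, $\E[d^2\,1_{g\ge\beta-\eta\sigma}]$ is bounded below. So a positive fraction of the pairs have both $g\ge\beta-\eta\sigma$ and $d$ bounded below.

All but an $o(1)$ fraction of the pairs $(x_1,x_2)$ satisfy $|m_{12}|\le\delta_*$ and
\begin{equation}\label{eq:typical}
 \ip{x_J,\bar U^j}=\ip{\bar U^{|J|+j}}+o(s)\qquad(J\subset\{1,2\},\ 1\le j\le L).
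\end{equation}
Indeed, replacing one word by $\bar U$ causes an error of mean square $o(s)\beta$, by Lemma~\ref{lem:flat}. Fix a pair $(x_1,x_2)$ with all of these properties, and let $N$ be its common neighborhood.

\medskip
\emph{Step 4: the remaining words.} Draw $x_3,\dots,x_L$ independently from $N$. For an even set $T$ write $J=T\cap\{1,2\}$ and $I=T\setminus J$. If $|I|\ge2$, put $Z_T=\ip{x_J,u_I}$. Then $m_T=\ip{\bar U^{|T|}}+Z_T+o(s)$ by~\eqref{eq:center} and~\eqref{eq:typical}. The other moments are $m_{12}\ge\beta-\eta\sigma$ and $m_{ij}\ge\beta+(1-\eta)\sigma$ for $i\le2<j$. Since $b_0\one$ and all $v_{ij}$ lie in $\cK$, \eqref{eq:psi} shows that, with probability $1-o(1)$,
\begin{equation}\label{eq:final}
 D\in\cK+Y+O_L(\eta\sigma),\qquad\text{where }Y=\sigma W+\sum_{|I|\ge2}Z_Tv_T .
\end{equation}

The variables $Z_T$ have mean zero, and those with different sets $I$ are orthogonal. By~\eqref{eq:center}, $\E|Y|^2\le(|W|^2+\Gamma+o(1))\sigma^2$, while $\E\,\Sigma(Y)=\sigma\Sigma(W)$. Lemma~\ref{lem:numeric} gives
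\[
 \E\bigl[\Sigma(Y)-|Y|\bigr]\ge c_0\sigma
\]
for some $c_0>0$ that depends only on $L$. The variable in brackets has second moment $O(\sigma^2)$. So it exceeds $c_0\sigma/2$ with probability bounded below. If $\eta$ is small enough, \eqref{eq:final} then yields $D\in\cK$. By Lemma~\ref{lem:degree}, all $|m_T|\le\delta_*$ with probability $1-o(1)$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $L=2k+1\in\{5,7\}$ and $\ell=2k$. Let $q$ be a large power of $4$, and let $\chi$ be the character $(-1)^{\operatorname{Tr}}$ of $\F_q$. Fix $B\subset\F_q$ whose size $K=\Theta(q^{1/(2\ell-2)})$ is divisible by $\ell$. The codewords are indexed by the points $(t,v)\in B\times\F_q$. Those with a given $t$ form a \emph{group}, and a set of codewords is \emph{transversal} if no two of them are in the same group. We show that $\gamma\le\mu-c/q$ on every $L$-subset. Since the code has size $Kq=\Theta(q^{1+1/(2L-4)})$, the theorem follows on taking $q=\Theta(1/\eps)$.

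\paragraph{The columns} For an $\ell$-set $R\subset B$ and $t\in R$, put
\[
 \Delta_R=\prod_{\{t,t'\}\subset R}(t+t'),\qquad d_{R,t}=\prod_{t'\in R\setminus\{t\}}(t+t')^{-1},\qquad
 w_R(\lambda)=\frac1{2\sqrt q}\sum_{u\in\F_q}\chi(\Delta_Ru^3+\lambda u).
\]
We have $|w_R|\le1$. Indeed, the square of the sum equals $\sum_h\chi(\Delta_Rh^3+\lambda h)\sum_u\chi(\Delta_R(u^2h+uh^2))$. The inner sum vanishes unless $\Delta_Rh=\Delta_R^2h^4$, and this equation has at most four solutions.

A random column is generated by one of the following two rules, each with probability $\frac12$.
\begin{enumerate}
\item[(I)] Choose a uniform partition of $B$ into $\ell$-sets. Independently for each part $R$, choose a uniform $\lambda\in\F_q$, and then choose signs $(y_t)_{t\in R}$ with density $1+(-1)^kw_R(\lambda)\prod_ty_t$. For $t\in R$, the entry at $(t,v)$ is $y_t\chi(\lambda d_{R,t}v)$.
\item[(II)] Independently for each $t$, choose a uniform sign $y_t$ and a uniform $\lambda_t\ne0$. The entry at $(t,v)$ is $y_t\chi(\lambda_tv)$.
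\end{enumerate}
All probabilities are rational, so this is the column distribution of a code of finite length.

\paragraph{The moments} Let $Y$ be an even set of at most $\ell$ codewords. If $Y$ is a transversal $\ell$-set with groups $R$, put $u_Y=\sum_{(t,v)\in Y}d_{R,t}v$. Only rule~(I), with $R$ as a part, contributes to $m_Y$. Fourier inversion gives
\[
 m_Y=(-1)^k\eta\,\chi(\Delta_Ru_Y^3),\qquad \eta=\frac1{4\sqrt q}\binom{K-1}{\ell-1}^{-1}=\Theta(1/q).
\]
Any other $Y$ that meets some group in an odd number of words has $m_Y=0$, by averaging over the signs $y_t$. Put $\theta=1/(2q-2)$. If $Y$ lies in one group, then $m_Y=1$ when its labels $v$ sum to zero, and $m_Y=-\theta$ otherwise. If $Y$ consists of two pairs from two different groups, then $m_Y>0$. In particular, all pair correlations are $0$ or $-\theta$, so the codewords are distinct.

For an $\ell$-subset $Y$ of an $L$-set $X$, we have $\gamma(X)\le A(Y)$ by~\eqref{eq:dual}. Let $M_j$ be the sum of the moments of the $j$-subsets of $Y$. Formula~\eqref{eq:A}, with $\ell$ in place of $L$, reads
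\begin{equation}\label{eq:small}
 A(Y)-\mu=\tfrac18(M_2-M_4)\quad(\ell=4),\qquad A(Y)-\mu=\tfrac1{48}(3M_2-M_4+3M_6)\quad(\ell=6).
\end{equation}

\paragraph{Transversal sets} Let $X=\{(t_i,v_i):i\in[L]\}$ be transversal. Let $Y_i$ be obtained by omitting the $i$th point, and let $R_i$ be its set of groups. Let $P(z)=az^\ell+bz^{\ell-1}+\dotsb$ interpolate the points of $X$. By Lagrange's formula, $u_{Y_i}$ is the coefficient of $z^{\ell-1}$ in $P(z)-a\prod_{j\ne i}(z+t_j)$. Thus $u_{Y_i}=b'+at_i$, where $b'$ does not depend on $i$.

For $0\le j\le L-2$ we have $\sum_i\Delta_{R_i}t_i^j=0$, because this is the expansion of a determinant with two equal columns. As $L-2\ge3$, it follows that
\[
 \sum_{i=1}^L\Delta_{R_i}u_{Y_i}^3=0 .
\]
So the $L$ signs $\chi(\Delta_{R_i}u_{Y_i}^3)$ have product $1$. Since $L$ is odd, one of them is $+1$. For that $i$, \eqref{eq:small} gives $A(Y_i)\le\mu-\eta/16$.

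\paragraph{Other sets} Now suppose that $X$ has two words in one group. We choose $Y$ so that it contains $e\ge1$ pairs of words from a common group. Then $M_2=-e\theta$.

If $L=5$, any such $Y$ will do. Either $M_4\ge0$, or $M_4=-\theta$ and $e=6$. In both cases $A(Y)\le\mu-\theta/8$.

If $L=7$, we can also arrange that $m_Y\le0$. When $X$ lies in one group, at most one of its $6$-subsets has labels summing to zero. Otherwise there are two words in different groups, either of which can be deleted while keeping $e\ge1$. At least one of the two deletions leaves a group with an odd number of words, and then $m_Y=0$. A $4$-set with negative moment lies inside a group, and $\binom j4\le\binom j2$ for $j\le6$. Hence $M_4\ge-e\theta$, and $A(Y)\le\mu-\theta/24$. \qed

\section{Spherical codes in Hilbert space}\label{sec:sphere}

In this section a code is a finite set of unit vectors in an infinite-dimensional real Hilbert space. We let $\rad(x)$ be the radius of the smallest ball containing $x$, put $\tau_L=\sqrt{(L-1)/L}$, and define $\rho_L$ and $\maxcode_L$ accordingly. Rankin~\cite{Ra} settled the case $L=2$, and Blinovsky~\cite{Bl99} proved that $\maxcode_L(\eps)$ is finite. Alon, Bukh and Polyanskiy~\cite{ABP} gave the bound $O(\eps^{-(L^2-L+2)/(2L)})$. They conjectured that the order is $\eps^{-1}$ and that the simplex is optimal.

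\begin{theorem}\label{thm:sphere}
Let $L\ge2$ and $M\ge M_0(L)$. Every spherical code of size $M$ has $\rho_L(C)\le\tau_L\sqrt{M/(M-1)}$, with equality exactly for a regular simplex centered at the origin. Hence, for small $\eps$,
\[
 \maxcode_L(\eps)=1+\Bigl\lfloor\frac{\tau_L^2}{2\tau_L\eps+\eps^2}\Bigr\rfloor .
\]
\end{theorem}

\begin{proof}
By the minimax theorem, $\rad(x)^2=1-\gamma(x)$, where now $\gamma(x)=\min_\omega\|\sum\omega_ix_i\|^2$; see \cite[Section~9]{ABP}. Let $\theta=1/(M-1)$. The centered simplex has inner products $-\theta$. Its $L$-tuples have $\gamma=\gamma_0:=(1+\theta)/L-\theta<1/L$, which gives the stated radius. Suppose that $\gamma\le\gamma_0$ on all $L$-subsets of $C$. We show that all inner products of distinct codewords equal $-\theta$.

No $L$ codewords have pairwise nonnegative inner products. If $f$ is a unit vector, then at most $\delta^{-2}$ codewords with $\ip{f,a}\ge\delta$ can have pairwise negative inner products. By Ramsey's theorem, only $O_\delta(1)$ codewords satisfy $|\ip{f,a}|\ge\delta$.

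Consequently, as $M\to\infty$, any two distinct codewords $x_1,x_2$ extend to an $L$-tuple in which all other inner products are $o(1)$. For fixed $\delta>0$, the minimum of $\sum\omega_i^2+2\delta\omega_1\omega_2$ exceeds $1/L$. Therefore $\ip{x_1,x_2}\le o(1)$, uniformly over the pairs.

Now fix $\delta=1/(8L^3)$, and for $a\ne b$ put $e(a,b)=\max(\ip{a,b}+\theta,-\delta)$. For large $M$ we have $-\delta\le e\le\delta/L^2$. For an $L$-subset let
\[
 Z=\sum_{i<j}e(x_i,x_j),\qquad Q=\sum_{i<j}e(x_i,x_j)^2 .
\]
We claim that $Z\le2LQ$. If some term of $Z$ equals $-\delta$, then $Z<0$. Otherwise the Gram matrix of the tuple is that of the simplex plus the matrix $F=(e(x_i,x_j))$, which has zero diagonal and operator norm at most $\frac12$. Write $\omega=u+d$, where $u=\one/L$. Then
\[
 \Bigl\|\sum\omega_ix_i\Bigr\|^2\ge\gamma_0+\frac{2Z}{L^2}+\frac{|d|^2}2-2|d|\,|Fu|\ge\gamma_0+\frac{2Z}{L^2}-\frac{4Q}L ,
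\]
and the claim follows from $\gamma\le\gamma_0$.

Take a uniform $L$-subset. Since $\|\sum_{a\in C}a\|^2\ge0$, we have $\E Z\ge0$, and so $\E|Z|\le2\E Z_+\le4L\,\E Q$. As $|Z|\le L^2\delta/2$, this gives
\[
 \E Z^2\le2L^3\delta\,\E Q=\tfrac14\E Q .
\]
For a bound in the other direction, let $P=\sum_{a\ne b}e(a,b)^2$. The sum of $e(a,b)e(a,b')$ over distinct $a,b,b'$ is a sum of squares minus $P$. The sum of $e(a,b)e(a',b')$ over distinct $a,b,a',b'$ is $(\sum e)^2$ minus the overlapping terms, and these total at most $4MP$. So every cross term in $Z^2$ has mean at least $-O(1/M)\E Q$, and $\E Z^2\ge(1-O(1/M))\E Q$. For large $M$ the two bounds force $\E Q=0$, that is, $e\equiv0$.
\end{proof}

\section{Remarks and open problems}

\begin{itemize}
\item For odd $L\ge5$ the exponent of $\maxcode_L(\eps)$ is still unknown. Our bounds place it between $7/6$ and $3$ for $L=5$, between $11/10$ and $3$ for $L=7$, and between $1$ and $3$ for larger $L$.
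\item The parity identity of Section~\ref{sec:lower} holds for every odd $L\ge5$, but our treatment of the non-transversal sets stops at $L=7$. Is $\maxcode_L(\eps)=O(\eps^{-1})$ for some odd $L\ge9$?
\item We have not tried to optimize $M_0(L)$ in Theorems~\ref{thm:even} and~\ref{thm:sphere}. It would be interesting to find the smallest sizes from which the two exact formulas hold.
\end{itemize}

\end{document}
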